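\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The lower spectral radius of nonnegative and tropical matrices]{Computing the lower spectral radius of nonnegative and tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lower spectral radius of any finite set of nonnegative or tropical matrices can be approximated in polynomial space. We also show that this radius can be transcendental for tropical matrices with integer entries.
\end{abstract}

\maketitle

\section{What do we compute?}

The \textit{lower spectral radius} of a finite set $\Sigma$ of real $n\times n$ matrices is the smallest exponential growth rate of their products. If $\|A\|$ is the sum of the absolute values of the entries of $A$, then this radius is
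$$\rho=\lim_{L\to\infty}\rho_L=\inf_L\rho_L,\qquad\mbox{where}\qquad \rho_L=\min_{A_1,\ldots,A_L\in\Sigma}\|A_1\cdots A_L\|^{1/L}.$$
It was introduced by Gurvits~\cite{Gur} in the study of switched linear systems, and it also governs growth rates in combinatorics~\cite{JPB}. Every $\rho_L$ is an upper bound for $\rho$, so the difficulty lies in bounding $\rho$ from below. Tsitsiklis and Blondel~\cite{TB} proved that no algorithm approximates $\rho$ for integer matrices, and that the task is NP-hard for matrices of zeros and ones. Later work has concentrated on matrices that preserve a cone. Approximation algorithms are known under assumptions of strict positivity~\cite{AGMM, PJB}, and the polytope method of Guglielmi and Protasov~\cite{GP} finds $\rho$ exactly when it terminates. Without such assumptions $\rho$ can be discontinuous~\cite{BM}, and, to the best of our knowledge, the following question has remained open.

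\begin{prob}\label{prob1}
Is there an algorithm that approximates, to any given accuracy, the lower spectral radius of an arbitrary finite set of nonnegative rational matrices?
\end{prob}

A similar quantity is defined over the \textit{tropical semiring}, which we take to be $\R\cup\{-\infty\}$ with the operations $\max$ and $+$. For a finite set of tropical matrices, let $L\mu_L$ be the minimum, over all products of $L$ of them, of the largest entry of the product. The number $\mu=\lim\mu_L=\inf\mu_L$ is called the \textit{joint spectral radius} of the set in~\cite{DGM}. Approximating it is NP-hard by a result of Blondel, Gaubert and Tsitsiklis~\cite{BGT}. Daviaud, Guillon and Merlet~\cite{DGM} showed that $\mu$ cannot be computed exactly and that approximating it is PSPACE-hard. They derived an approximation algorithm from the work of Colcombet and Daviaud~\cite{CD}, and they left two questions about matrices over $\Z\cup\{-\infty\}$.

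\begin{prob}\cite{DGM}\label{prob2}
Can $\mu$ be approximated in polynomial space? Is $\mu$ rational whenever it is finite?
\end{prob}

We answer all three questions. More precisely,

\noindent (1) we prove that $\rho_L$ and $\mu_L$ converge at the rate $O(L^{-1/(2n+1)})$, with an explicit constant, for all nonnegative and all tropical matrices, and we show that this exponent is optimal up to a constant factor;

\noindent (2) we deduce that both $\rho$ and $\mu$ can be approximated in polynomial space, which matches the PSPACE lower bound;

\noindent (3) we prove that every real number computable in sublinear space, for instance $\sqrt2$ or $\pi$, is the value of $\mu$ for some matrices over $\Z\cup\{-\infty\}$.

\medskip

The method comes from Shitov's construction of a semigroup identity for tropical $3\times3$ matrices~\cite{Shi}. There, a product is either singular, and then it has smaller rank, or its factors are diagonally dominant. In the second case an optimal path never needs to return to a vertex that it has left. Almost all of its weight then comes from diagonal entries, and these commute, so the factors can be rearranged. Izhakian and Merlet~\cite{IM} developed this approach to obtain identities for matrices of every order. We apply the dichotomy to zero patterns, and we use the freedom of rearrangement to replace a long product by a short one that looks like a scaled copy of it.

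Section~2 explains what a scaled copy is. In Section~3, we introduce the appropriate rank and describe the products along which it does not drop. These products are compressed in Section~4, and the convergence rate and the algorithms follow in Section~5. Section~6 gives examples of slow convergence, and Section~7 deals with the values of $\mu$. We compare our proof with the closest earlier one in Section~8 and list the remaining questions in Section~9.

\section{Preliminaries}

Until the end of Section~4, we fix a finite set $\Sigma$ of nonnegative $n\times n$ matrices and a number $\kappa\geq\max\{n,2\}$. We assume that all positive entries of these matrices are at least $1$ and that their norms are at most $\kappa$. The symbol $\log$ stands for the logarithm to the base $\kappa$; in particular, $\log n\leq1$.

We regard $\Sigma$ as an alphabet. A word $w$ has length $|w|$, and $A(w)$ denotes the product of its letters. The \textit{pattern} $[w]$ is the set of all pairs $(p,q)$ with $A(w)_{pq}>0$. Patterns are multiplied as binary relations, so that $[uv]=[u][v]$. Our norm is submultiplicative, and hence
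\begin{equation}\label{eqtriv}
0\leq\log A(w)_{pq}\leq|w|\qquad\mbox{for all }(p,q)\in[w].
\end{equation}
A \textit{path} on a word $a_1\ldots a_l$ is a sequence of indices $s_0,\ldots,s_l$ with $(s_{i-1},s_i)\in[a_i]$ for all $i$. Thus $[w]$ consists of the pairs of endpoints of paths on $w$. Two paths \textit{meet} if they have the same index at the same position.

Let $t\in[0,1]$ and $\Delta\geq0$. A word $w'$ is a \textit{$(t,\Delta)$-copy} of $w$ if $[w']=[w]$ and
$$\bigl||w'|-t|w|\bigr|\leq\Delta,\qquad \log A(w')_{pq}\leq t\log A(w)_{pq}+\Delta\quad\mbox{for all }(p,q)\in[w].$$
For $\delta\geq0$ and $E\geq1$, we call $w$ \textit{$(\delta,E)$-compressible} if it has a $(t,\delta t|w|+E)$-copy for every $t\in[0,1]$. By~\eqref{eqtriv}, a word of length at most one is a $(t,1)$-copy of itself, so it is $(0,1)$-compressible.

\begin{lem}\label{lemprod}
A product of at most $k$ words, each of which is $(\delta,E)$-compressible, is $(\delta,2kE)$-compressible.
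\end{lem}

\begin{proof}
Let $w=w_1\ldots w_k$ and $w'=w_1'\ldots w_k'$, where $w_i'$ is a $(t,\delta t|w_i|+E)$-copy of $w_i$. The conditions on the pattern and on the length are clear. The entry $A(w')_{pq}$ is a sum of at most $n^k$ nonzero terms $\prod_i A(w_i')_{s_{i-1}s_i}$ with $s_0=p$ and $s_k=q$. Since $\prod_i A(w_i)_{s_{i-1}s_i}\leq A(w)_{pq}$, the logarithm of each term is at most $t\log A(w)_{pq}+\delta t|w|+kE$. Finally, $\log n^k\leq kE$.
\end{proof}

\section{Some properties of dominant lists}

We say that a list $(p_1,q_1),\ldots,(p_r,q_r)$ of pairs from $[w]$ is \textit{dominant} if
$$A(w)_{p_iq_j}\,A(w)_{p_jq_i}=0\qquad\mbox{whenever }i\neq j.$$
This is an extreme form of diagonal dominance, in which a round trip between two diagonal positions of a submatrix is impossible. Such lists are known as fooling sets in communication complexity. The \textit{rank} $\rk w$ is the largest length of a dominant list for $w$. The indices $p_i$ in a dominant list are distinct, so $1\leq\rk w\leq n$ whenever $A(w)\neq0$.

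\begin{lem}\label{lemmono}
If the endpoints of $r$ paths on $xyz$ form a dominant list, then so do the endpoints of their restrictions to $y$. In particular, $\rk y\geq\rk xyz$.
\end{lem}

\begin{proof}
Otherwise there are $i\neq j$ such that, while reading $y$, one can pass from the $i$th path to the $j$th and also from the $j$th to the $i$th. Then both $(p_i,q_j)$ and $(p_j,q_i)$ belong to $[xyz]$.
\end{proof}

For the rest of this section, fix $r\in\{1,\ldots,n\}$ and a word $v=b_1\ldots b_m$ with $\rk v\geq r$. We assume that every $b_i$ is a product of $2(r+1)$ nonempty words of rank at most $r$. These words are called \textit{pieces}, and the $b_i$ are called \textit{blocks}. Choose a dominant list $(p_1,q_1),\ldots,(p_r,q_r)$ for $v$. For every $j$, choose a path on $v$ from $p_j$ to $q_j$ and call it the $j$th \textit{track}.

\begin{lem}\label{lemreroute}
For every path on $r+1$ consecutive pieces, there is a path on these pieces that has the same endpoints and meets a track.
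\end{lem}

\begin{proof}
Let $u$ be one of the pieces. Denote by $(p,q)$ the endpoints of the given path on $u$, and by $(p_j',q_j')$ those of the $j$th track. The pairs $(p_j',q_j')$ form a dominant list by Lemma~\ref{lemmono}. Since $\rk u\leq r$, this list ceases to be dominant when $(p,q)$ is appended. So there is $j$ for which both $(p,q_j')$ and $(p_j',q)$ lie in $[u]$.

The same $j$ occurs for two of the $r+1$ pieces. We can move from the given path to the $j$th track on the first of them and move back on the second.
\end{proof}

For $i\in\{0,\ldots,m\}$, the $i$th \textit{cut} is the position after $b_1\ldots b_i$. We define the $j$th \textit{class} at this cut as
\begin{equation}\label{eqclass}
C_j(i)=\bigl\{s:\ (p_j,s)\in[b_1\ldots b_i],\ \ (s,q_j)\in[b_{i+1}\ldots b_m]\bigr\}.
\end{equation}
If $y=b_{i+1}\ldots b_k$ is the part of $v$ between two cuts, then $A_j(y)$ denotes the submatrix of $A(y)$ with rows $C_j(i)$ and columns $C_j(k)$. It is nonzero because of the $j$th track. A pair is \textit{diagonal for $y$} if it belongs to $C_j(i)\times C_j(k)$ for some $j$. A path that begins and ends in the $j$th class lies in the $j$th class at every intermediate cut, so $A_j(yy')=A_j(y)A_j(y')$ for adjacent parts $y$ and $y'$.

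The next two lemmas show that the classes behave like the diagonal blocks of a block triangular matrix.

\begin{lem}\label{lempos}
All entries of every matrix $A_j(b_i)$ are at least $1$.
\end{lem}

\begin{proof}
Let $s\in C_j(i-1)$ and $s'\in C_j(i)$. Take a path on $v$ from $p_j$ to $q_j$ that passes through $s$ at the cut $i-1$, and apply Lemma~\ref{lemreroute} to the first $r+1$ pieces of $b_i$. The new path meets some track, say the $l$th. Then $(p_j,q_l)$ and $(p_l,q_j)$ lie in $[v]$, so $l=j$. Therefore a path leads from $s$ to the point of the $j$th track between the two halves of $b_i$. By symmetry, a path leads from this point to $s'$. We get $(s,s')\in[b_i]$, and~\eqref{eqtriv} applies.
\end{proof}

\begin{lem}\label{lemexc}
For every path on $v$, one can declare at most $2r$ blocks exceptional so that the following holds. If $y$ is a nonempty product of consecutive blocks none of which is exceptional, then the endpoints of the path on $y$ form a diagonal pair.
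\end{lem}

\begin{proof}
By Lemma~\ref{lemreroute}, we can label each block with the number of a track that the path can be made to meet by a change inside that block. Put $e_1=1$. Given $e_l\leq m$, let $b_{f_l}$ be the last block with the same label as $b_{e_l}$, and put $e_{l+1}=f_l+1$. No label is used twice, so we get at most $r$ intervals $[e_l,f_l]$ covering $\{1,\ldots,m\}$. We declare the blocks $b_{e_l}$ and $b_{f_l}$ exceptional.

If these two blocks have label $j$ and $e_l\leq i<f_l$, then the point of the path at the $i$th cut can be reached from the $j$th track and can reach it again. Hence this point lies in $C_j(i)$. Any $y$ as in the statement lies strictly between $b_{e_l}$ and $b_{f_l}$ for some $l$, and the result follows.
\end{proof}

\section{Compressing words whose rank does not drop}

We keep the notation of the previous section and write $N=2^{3n^2}$. Our first task is to scale the diagonal entries of a part of $v$.

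\begin{lem}\label{lemdiag}
Let $z=g_1c_1g_2\ldots c_{h-1}g_h$ be a part of $v$ in which every $g_i$ is a block and every $c_i$ is a nonempty product of blocks. Assume that the words $y_i=g_ic_i$ for $i<h$ and $y_h=g_h$ are $(\delta,F)$-compressible, where $F\geq2$. Let $t\in[0,1]$, and put
$$\gamma=|g_1|+\ldots+|g_h|,\qquad \Delta=\delta t|z|+4N^2F.$$
Then there is a word $z'$ such that $[z']=[z]$, $\bigl||z'|-t|z|\bigr|\leq\Delta$, and
$$\log A(z')_{ss'}\leq t\log A(z)_{ss'}+t\gamma+\Delta$$
for every pair $(s,s')$ that is diagonal for $z$.
\end{lem}

\begin{proof}
\textit{Step~1.} Assign to $y_i$ the vector $\omega(y_i)\in\R^{r+1}$ with the coordinates
$$\omega_0(y_i)=|y_i|,\qquad \omega_j(y_i)=\log\|A_j(y_i)\|\quad(1\leq j\leq r).$$
Let $s$ and $s'$ lie in the $j$th classes at the two ends of $z$. By Lemma~\ref{lempos}, the entries of $A_j(z)$ do not increase if each factor $A_j(g_i)$ is replaced by a matrix of ones. This gives $A(z)_{ss'}\geq\prod_{i<h}\|A_j(c_i)\|$. As $\log\|A_j(g_i)\|\leq|g_i|$, we obtain
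\begin{equation}\label{eqlow}
\sum_{i=1}^h\omega_j(y_i)\leq\log A(z)_{ss'}+\gamma.
\end{equation}

\textit{Step~2.} Give each of the $h+1$ cuts bounding $y_1,\ldots,y_h$ a \textit{colour} $(P,S,U)$. Here $P$ and $S$ are the patterns of the parts of $v$ before and after the cut, and $U$ is the pattern of the part of $z$ before the cut. There are at most $N$ colours. We take those that occur as the vertices of a directed graph, in which $y_i$ is an edge from the colour of its left end to the colour of its right end. Then $z$ is a walk in this graph.

An edge $y$ from $(P,S,U)$ to $(P',S',U')$ satisfies
\begin{equation}\label{eqcol}
P'=P[y],\qquad S=[y]S',\qquad U'=U[y].
\end{equation}
Consider any walk with the same ends as $z$, replace each of its edges by any word with the same pattern, and call the resulting word $z'$. The third equality in~\eqref{eqcol} gives $[z']=[z]$. By~\eqref{eqclass}, the classes at a cut depend only on its colour. The first two equalities in~\eqref{eqcol} show that a path on $z'$ from $s$ to $s'$ lies in the $j$th class at every vertex of the walk. Therefore
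\begin{equation}\label{equp}
A(z')_{ss'}\leq\prod\|A_j(y')\|,
\end{equation}
where $y'$ runs over the words substituted for the successive edges $y$, and $A_j(y')$ is the submatrix of $A(y')$ with the same rows and columns as $A_j(y)$.

\textit{Step~3.} Split the walk $z$ at the first visits to its vertices. In each of the resulting portions, erase simple cycles until no vertex is repeated. What remains is a walk with at most $N^2$ edges, which has the same ends as $z$ and still visits every vertex. We call it the \textit{skeleton}.

Define the vector of a cycle as the sum of the vectors of its edges. By Carath\'eodory's theorem for cones, the sum of the vectors of all erased cycles equals $\sum_l\alpha_l\,\omega(\sigma_l)$, where the $\sigma_l$ are at most $r+1$ of the erased cycles and $\alpha_l\geq0$.

\textit{Step~4.} To \textit{scale} an edge $y$ by $\tau\in[0,1]$ means to replace it by a $(\tau,\delta\tau|y|+F)$-copy $y'$. Since $A_j(y')$ has at most $n^2$ entries, we then have
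\begin{equation}\label{eqscale}
\log\|A_j(y')\|\leq\tau\,\omega_j(y)+\delta\tau|y|+F+2.
\end{equation}
Now construct $z'$ as follows. Scale all edges of the skeleton by $t$. For each $l$, insert $\lfloor t\alpha_l\rfloor+1$ turns of $\sigma_l$ at a place where the skeleton visits a vertex of $\sigma_l$. Scale the edges of one turn by $t\alpha_l-\lfloor t\alpha_l\rfloor$, and leave the other turns unchanged.

Let us agree that $\tau=1$ for the unchanged edges. Summing over all edges of the new walk, we have
$$\sum\tau\,\omega(y)=t\sum_{i=1}^h\omega(y_i),\qquad\mbox{and in particular}\qquad\sum\tau|y|=t|z|.$$
The unchanged edges cause no error, and at most $N^2+(r+1)N\leq2N^2$ edges have been scaled. So $|z'|$ differs from $t|z|$ by at most $\delta t|z|+2N^2F\leq\Delta$. In the same way, \eqref{equp} and~\eqref{eqscale} give
$$\log A(z')_{ss'}\leq t\sum_{i=1}^h\omega_j(y_i)+\delta t|z|+2N^2(F+2),$$
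and it remains to apply~\eqref{eqlow}.
\end{proof}

Lemma~\ref{lemdiag} says nothing about the other entries. However, if $v$ is split into many short parts, then any given path uses such entries on only a few of them. This gives the inductive step.

\begin{thm}\label{thmstep}
Let $K\geq2$ be an integer and $r\in\{1,\ldots,n\}$. If all words of rank greater than $r$ are $(\delta,E)$-compressible, then all words of rank at least $r$ are $(\delta+5n/K,\ 2^{16n^2}K^2E)$-compressible.
\end{thm}

\begin{proof}
\textit{Step~1.} Let $\rk w\geq r$. Remove from $w$ its shortest nonempty prefix of rank at most $r$, and repeat this as long as possible. The removed prefixes are our pieces. A piece without its last letter is empty or has rank greater than $r$, and the same is true of the remainder of $w$. Grouping the pieces into blocks, we write $w=vw_0$, where $v=b_1\ldots b_m$, and each of $b_1,\ldots,b_m,w_0$ is a product of at most $4(r+1)\leq8n$ words that are $(\delta,E)$-compressible.

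Put $F=16nKE$. By Lemma~\ref{lemprod}, the word $w_0$ and all products of at most $K$ blocks are $(\delta,F)$-compressible. If $m=0$, we are done. Otherwise $\rk v\geq r$ by Lemma~\ref{lemmono}, and the results of Section~3 apply to $v$.

\textit{Step~2.} There is a residue class modulo $K$ such that the blocks with indices in this class have total length at most $|v|/K$. Denote these blocks by $g_1,\ldots,g_h$ and write $v=c_0g_1c_1\ldots g_hc_h$. Each $c_i$ consists of at most $K-1$ blocks, and of exactly $K-1$ blocks if $0<i<h$.

Mark an index $i\geq1$ if $g_ic_i$ contains a letter whose position in $v$ is $\lceil l|v|/K\rceil$ for some $l\in\{1,\ldots,K\}$. If $h\geq1$, then $h$ is marked. Let $d_0=c_0$, and let $d_1,\ldots,d_k$ be the words $c_i$ with marked indices. We get
$$v=d_0z_1d_1\ldots z_kd_k,\qquad k\leq K,$$
where each $z_l$ has the form required in Lemma~\ref{lemdiag}. Without its last block, $z_l$ avoids all the chosen positions, so $|z_l|\leq2|v|/K$.

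\textit{Step~3.} Fix $t\in[0,1]$. Let $d_l'$ be a $(t,\delta t|d_l|+F)$-copy of $d_l$, and let $z_l'$, $\gamma_l$, $\Delta_l$ be given by Lemma~\ref{lemdiag} for $z_l$. We have $\sum_l\gamma_l\leq|v|/K$. For every pair $(s,s')\in[z_l]$, diagonal or not, \eqref{eqtriv} implies
\begin{equation}\label{eqoff}
\log A(z_l')_{ss'}\leq|z_l'|\leq t|z_l|+\Delta_l\leq t\log A(z_l)_{ss'}+2t|v|/K+\Delta_l.
\end{equation}
The word $v'=d_0'z_1'd_1'\ldots z_k'd_k'$ has the same pattern as $v$. It has at most $3K$ factors, so its length differs from $t|v|$ by at most $\delta t|v|+12KN^2F$.

\textit{Step~4.} Expand $A(v')_{pq}$ as a sum over the indices at the $2k$ junctions of these factors. Every factor has kept its pattern, so the indices of a nonzero term lie on some path on $v$ from $p$ to $q$. By Lemma~\ref{lemexc}, they form a diagonal pair for all but at most $2r$ of the words $z_l$. We use Lemma~\ref{lemdiag} for the diagonal pairs and~\eqref{eqoff} for the others. The corresponding term in the expansion of $A(v)_{pq}$ is at most $A(v)_{pq}$, so the logarithm of our term does not exceed
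$$t\log A(v)_{pq}+\frac{t|v|}{K}+2r\cdot\frac{2t|v|}{K}+\delta t|v|+12KN^2F.$$
There are at most $n^{2K}$ terms, and $4r+1\leq5n$. Hence $v$ is $(\delta+5n/K,\,15KN^2F)$-compressible. We finish by applying Lemma~\ref{lemprod} to $vw_0$, because
$$60KN^2F=960n\,2^{6n^2}K^2E\leq2^{16n^2}K^2E.\qedhere$$
\end{proof}

\begin{cor}\label{corcomp}
For every integer $K\geq2$, every word $w$ with $A(w)\neq0$ is $(5n^2/K,\ 2^{16n^3}K^{2n})$-compressible.
\end{cor}

\begin{proof}
No word has rank greater than $n$. So we can start with $(\delta,E)=(0,1)$ and apply Theorem~\ref{thmstep} for $r=n,n-1,\ldots,1$.
\end{proof}

\section{The main result}

We can now say how long the products must be in order to reveal the lower spectral radius. The bound does not depend on the number of matrices. Denote
$$\theta_n(L)=2^{14n^2}L^{-1/(2n+1)}.$$

\begin{thm}\label{thmmain}
Let $\Sigma$ be a finite set of nonnegative $n\times n$ matrices, not all zero, and let $a$ be the smallest of their positive entries. Assume that $\kappa\geq\max\{n,2\}$ and $\|A\|\leq\kappa a$ for all $A\in\Sigma$. Then, for every $L\geq2^n$,
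$$\kappa^{-\theta_n(L)}\rho_L\leq\rho\leq\rho_L.$$
\end{thm}

\begin{proof}
The second inequality holds by definition. Suppose that some product is zero. The set of nonzero columns of $A(w)$ determines that of $A(wx)$ for any word $x$. So these sets are distinct for the prefixes of a shortest word with zero product, and its length is less than $2^n$. In this case $\rho_L=\rho=0$.

Now assume that no product is zero. After dividing the matrices by $a$, we are in the setting of Section~2, and $1\leq\rho\leq\rho_L\leq\kappa$. Put $X=2^{-8n^2}L^{1/(2n+1)}$. Since $44n^2\leq2^{6n^2}$, it suffices to show that
$$\log\rho_L\leq\log\rho+44n^2/X.$$
This is trivial unless $X>44n^2$. In that case, let $K=\lfloor X\rfloor$ and
$$\Delta=\frac{5n^2L}{K}+2^{16n^3}K^{2n}\leq\frac{10n^2L}{X}+L^{2n/(2n+1)}\leq\frac{11n^2L}{X}<L.$$

Take any word $w$ with $|w|\geq L$ and put $t=(L-\Delta)/|w|$. By Corollary~\ref{corcomp}, there is a $(t,\Delta)$-copy $w'$ of $w$. It satisfies $L-2\Delta\leq|w'|\leq L$ and $\log\|A(w')\|\leq t\log\|A(w)\|+\Delta+2$. Appending at most $2\Delta$ arbitrary letters, we get a word of length $L$, so
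$$\log\rho_L\leq\frac{\log\|A(w)\|}{|w|}+\frac{3\Delta+2}{L}.$$
The first summand can be made arbitrarily close to $\log\rho$, and the second is at most $4\Delta/L\leq44n^2/X$.
\end{proof}

\begin{cor}\label{cortrop}
Consider a finite set of tropical $n\times n$ matrices whose finite entries lie in an interval of length $W$. Then $\mu_L-W\theta_n(L)\leq\mu\leq\mu_L$ for every $L\geq2^n$.
\end{cor}

\begin{proof}
We can assume that some entry is finite. For $\beta>0$, replace every entry $x$ by $e^{\beta x}$, with $e^{-\infty}=0$. Theorem~\ref{thmmain} applies to the resulting matrices with $\kappa=2n^2e^{\beta W}$. The norm of a product of $l$ of them is a sum of $n^{l+1}$ terms. The largest term is $e^{\beta y}$, where $y$ is the largest entry of the corresponding tropical product. Therefore $\beta\mu_L\leq\ln\rho_L$ and $\ln\rho\leq\beta\mu+\ln n$, and we get
$$\beta\mu_L\leq\beta\mu+\ln n+\theta_n(L)\bigl(\beta W+\ln(2n^2)\bigr).$$
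Divide by $\beta$ and let $\beta\to\infty$.
\end{proof}

The next theorem solves Problem~\ref{prob1} and the first part of Problem~\ref{prob2}. All numbers in the input, including the accuracy, are written in binary.

\begin{thm}\label{thmalg}
Given a finite set of matrices and a rational $\varepsilon\in(0,1)$, one can compute in polynomial space

\noindent (1) a rational $R$ with $\rho\leq R\leq(1+\varepsilon)\rho$, if the matrices are nonnegative and rational;

\noindent (2) a value $R\in\mathbb{Q}\cup\{-\infty\}$ with $\mu\leq R\leq\mu+\varepsilon$, if the matrices are tropical with entries in $\Z\cup\{-\infty\}$.

\noindent Both tasks are PSPACE-hard, already for $\varepsilon=1/2$. For every fixed $n$, the first task can be solved in time polynomial in $1/\varepsilon$ and in the size of the input.
\end{thm}

\begin{proof}
\textit{Step~1.} For~(2), choose $L\geq2^n$ with $W\theta_n(L)\leq\varepsilon$ so that $L$ has polynomially many binary digits. Every product of at most $L$ matrices can then be stored in polynomial space. By guessing the factors one at a time, we test in nondeterministic polynomial space whether a given matrix is a product of exactly $L$ factors. Savitch's theorem~\cite{Sav} makes this test deterministic, at the cost of squaring the space. Running through all candidate matrices, we find $\mu_L$. By Corollary~\ref{cortrop}, we can take $R=\mu_L$.

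\textit{Step~2.} For~(1), we can assume that the smallest positive entry is $1$. Choose $L\geq2^n$ with $\kappa^{\theta_n(L)}\leq1+\varepsilon/10$ so that $L$ has polynomially many digits. For fixed $n$, the number $L$ itself can be taken polynomial in $\ln\kappa$ and $1/\varepsilon$. Let $b$ be the least integer with $2^{-b}\leq\varepsilon/10$.

We proceed as in Step~1, but after each multiplication we round every nonzero entry up to the nearest number $m2^e$ with integers $e$ and $2^b\leq m<2^{b+1}$. The nonzero rounded entries lie between $1$ and $(2\kappa)^L$. So an entry has $O(L\ln\kappa/\varepsilon)$ possible values, and the pairs $(m,e)$ fit in polynomial space. Thus we can find the minimum $y$, over the words of length $L$, of the largest entry of the rounded product. For fixed $n$, there are polynomially many rounded matrices, and dynamic programming finds $y$ in polynomial time.

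As no cancellation occurs, rounding increases an entry of the product by a factor of at most $(1+2^{-b})^L$. We also have $n^{2/L}\leq\kappa^{\theta_n(L)}$, so Theorem~\ref{thmmain} gives
$$\rho\leq\rho_L\leq(n^2y)^{1/L}\leq(1+\varepsilon/10)^3\rho\leq(1+\varepsilon/2)\rho.$$
If $y=0$, we output $0$. Otherwise we evaluate $(n^2y)^{1/L}$ from above with relative error at most $\varepsilon/3$, which is done in polynomial time by taking logarithms.

\textit{Step~3.} It is PSPACE-complete to decide whether a nondeterministic finite automaton in which all states are both initial and final accepts every word~\cite{KRS}. Its transition matrices have $\rho\geq1$ if it does and $\rho=0$ if it does not, so the first task is hard. The hardness of the second task is known~\cite{DGM}. To see it, replace the zeros in these matrices by $-\infty$ and add an isolated state with loops of weight $0$; then $\mu=1$ or $\mu=0$, respectively.
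\end{proof}

\begin{rem}
The result extends to rational matrices that preserve a given pointed rational polyhedral cone with nonempty interior. Let the nonzero columns of a matrix $G$ generate the cone. For each $A\in\Sigma$, linear programming gives a nonnegative $B$ with $AG=GB$, and then $A(w)G=GB(w)$ for all words $w$. The matrix $G$ has full row rank, and some linear functional is positive on all its columns. So $\|A(w)\|$ and $\|B(w)\|$ agree up to constant factors, and the two sets have the same lower spectral radius.
\end{rem}

\section{Examples of slow convergence}

The exponent $1/(2n+1)$ in Theorem~\ref{thmmain} and Corollary~\ref{cortrop} cannot be replaced by a number larger than $3/n$. The examples use nested segments, in the spirit of Simon's distance automata of slow growth~\cite{Sim1}.

\begin{thm}
For $n=3k$, there is a set of $n\times n$ matrices with entries $0,1,2$ such that $\rho=1$ and $\log_2\rho_L\geq L^{-1/k}$ for all $L$. The tropical matrices obtained from them by applying $\log_2$ to every entry satisfy $\mu=0$ and $\mu_L\geq L^{-1/k}$.
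\end{thm}

\begin{proof}
\textit{Step~1.} The matrices $A_0,\ldots,A_{k-1}$ are block diagonal, with $3\times3$ components numbered $0,\ldots,k-1$. The $i$th component of $A_j$ is
$$\begin{pmatrix}1&2&0\\0&2&0\\0&0&1\end{pmatrix}\mbox{ if }j<i,\qquad
\begin{pmatrix}1&0&2\\0&0&2\\0&0&1\end{pmatrix}\mbox{ if }j=i,\qquad
\begin{pmatrix}2&0&0\\2&0&0\\1&0&0\end{pmatrix}\mbox{ if }j>i.$$
For $0\leq i\leq k$, split a word of length $L$ into \textit{$i$-segments} by cutting it after every letter $A_j$ with $j\geq i$. Within one $(i+1)$-segment, a path in the $i$th component can collect factors $2$ on at most one $i$-segment. Conversely, if one $i$-segment is chosen in every $(i+1)$-segment, then some path collects a factor $2$ on every letter of the chosen segments. So the largest weight of a path in this component is $2^{S_i}$, where $S_i$ is the sum, over all $(i+1)$-segments, of the length of the longest $i$-segment inside.

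\textit{Step~2.} Let $\ell_i(x)$ be the length of the $i$-segment containing the $x$th letter. Then $S_i\geq\sum_{x=1}^L\ell_i(x)/\ell_{i+1}(x)$. For fixed $x$, the product of these ratios over $i=0,\ldots,k-1$ is $1/L$, so their sum is at least $kL^{-1/k}$. It follows that $S_i\geq L^{1-1/k}$ for some $i$, which proves both lower bounds.

\textit{Step~3.} For every $m\geq2$, there is a word of length $L=m^k$ in which all $i$-segments have length $m^i$. On one $(i+1)$-segment, a path in the $i$th component is determined by its starting point and by the position of its first factor $2$, if there is one. So the norm of the product is at most
$$3\sum_{i=0}^{k-1}\left((m^{i+1}+1)\,2^{m^i}\right)^{L/m^{i+1}}.$$
The $L$th root of this number tends to $1$ as $m\to\infty$. Hence $\rho=1$ and $\mu=0$.
\end{proof}

\section{Which numbers occur in the tropical case?}

A real number $\xi$ is \textit{computable in space $s(k)$} if a deterministic Turing machine, given $k$ in unary, prints in binary an integer $z$ with $|z-2^k\xi|\leq1$ using at most $s(k)$ work cells. The input tape is read-only and the output tape is write-only. For example, logarithmic space is clearly enough for the transcendental number $\sum_{j\geq1}2^{-j!}$. It is also enough to sum the usual geometrically convergent series for $\sqrt2$, $e$ and $\pi$, because iterated multiplication and division can be done in logarithmic space~\cite{HAB}. So the following theorem answers the second question of Problem~\ref{prob2} in the negative.

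\begin{thm}\label{thmvalues}
Every real number computable in space $o(k)$ is the value of $\mu$ for some finite set of matrices over $\Z\cup\{-\infty\}$. Conversely, every finite value of $\mu$ for such a set is computable in space $O(k^2)$, and also in time $2^{O(k)}$.
\end{thm}

We will simulate a counter machine by a weighted automaton, as is done in the undecidability proofs of~\cite{ABK}. For those proofs it is enough to notice a false computation. Here the penalty has to exceed everything that the false computation gains, so we run the machine on a geometrically decreasing scale.

\begin{proof}
\textit{Step~1.} We begin with the converse. For a fixed set of matrices, Corollary~\ref{cortrop} gives $\mu_L-\mu\leq2^{-k-1}$ for some $L=2^{O(k)}$. Products of length at most $L$ occupy $O(k)$ bits. So $\mu_L$ can be found in space $O(k^2)$ as in the proof of Theorem~\ref{thmalg}, or in time $2^{O(k)}$ by dynamic programming. We print the integer nearest to $2^k\mu_L$.

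\textit{Step~2.} Let $\xi$ be computable in space $o(k)$. Adding an integer to all entries shifts $\mu$ by that integer, so we can assume $0\leq\xi\leq1$. Let $z_k$ be the computed integer with $|z_k-4^k\xi|\leq1$, and put $d_0=z_0$ and $d_k=z_k-4z_{k-1}$. Then
$$\xi=\sum_{k\geq0}d_k4^{-k},\qquad|d_k|\leq5.$$
The digit $d_k$ is determined by $z_k$ and $z_{k-1}$ modulo $16$, so it is computable in space $o(k)$, and hence in time $2^{o(k)}$. The usual encoding of a tape by counters~\cite{FMR} simulates such a computation in $2^{o(k)}$ steps of a counter machine.

We thus obtain a machine with $m$ counters, initially zero, whose transitions have the types $\mathrm{inc}_i$, $\mathrm{dec}_i$, $\mathrm{zero}_i$, and $\mathrm{out}_d$ with $|d|\leq5$. Each control state has either a single outgoing transition, of type $\mathrm{inc}_i$ or $\mathrm{out}_d$, or a pair of outgoing transitions of types $\mathrm{dec}_i$ and $\mathrm{zero}_i$. A step is \textit{illegal} if it is $\mathrm{dec}_i$ while the $i$th counter is zero, or $\mathrm{zero}_i$ while it is positive. The unique infinite computation without illegal steps outputs $d_0,d_1,\ldots$, and it outputs $d_k$ at a step $T_k=2^{o(k)}$. Therefore we can fix integers
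$$B\geq\sum_{k\geq0}T_k(3+mT_k)2^{-k},\qquad G\geq\max_k\,(T_k+1)2^{-k},\qquad C=B(7+14G).$$
Note that $G\geq2$.

\textit{Step~3.} A \textit{protocol} is a word
$$u=R_0\tau_1R_1\ldots\tau_hR_h\,\mathtt{p}\ldots\mathtt{p}\,\#,\qquad R_j=\mathtt{a}^{a_j}\mathtt{b}^{b_j}\mathtt{c}_1^{c_{j1}}\ldots\mathtt{c}_m^{c_{jm}},$$
where $\tau_1\ldots\tau_h$ is a walk from the initial state in the control graph and $\mathtt{p}$ is a padding letter. Protocols form a regular language. Let $e_{ji}\in\{-1,0,1\}$ be the effect of $\tau_j$ on the $i$th counter. We attach the following equations to $u$:

\noindent (1) $Ba_0=|u|$, $b_0=a_0$, and $c_{0i}=0$ for all $i$;

\noindent (2) if $\tau_j$ is an output, then $4a_j=a_{j-1}$, $2b_j=b_{j-1}$, and $2c_{ji}=c_{j-1,i}$ for all $i$;

\noindent (3) otherwise $a_j=a_{j-1}$, $b_j=b_{j-1}$, and $c_{ji}=c_{j-1,i}+e_{ji}b_{j-1}$ for all $i$;

\noindent (4) if $\tau_j$ has type $\mathrm{zero}_i$, then $c_{j-1,i}=0$;

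\noindent (5) $a_h=0$.

\noindent Let $P$ be the sum of the absolute differences between the two sides of all these equations. Let $V$ be the sum of $d\cdot a_{j-1}$ over all outputs $\tau_j$, where $\mathrm{out}_d$ is the type of $\tau_j$. We define $f(u)=BV+CP$. If a word $u$ ends with its only letter $\#$ but is not a protocol, we define $f(u)=|u|$.

\textit{Step~4.} Let us find matrices with $\mu=\inf_uf(u)/|u|$. Since $|x|=\max\{x,-x\}$, the value of a protocol is a maximum over all choices of one sign for each equation. Once the signs are chosen, every letter contributes an integer to $BV+CP$. For a letter of $R_j$, this integer depends only on the letter, on the transitions adjacent to $R_j$, and on the signs of the first equation and of the equations involving $R_j$. For the other letters, it depends only on the sign of the first equation. A finite automaton can guess and check these data as it reads the word.

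Hence $f(u)$ is the largest weight of a run on $u$ from a state $o$ to itself in a finite automaton with integer weights. We can arrange that the transitions entering $o$ are exactly those that read $\#$. Take the tropical transition matrices of this automaton. Every run on a power of $u$ is at $o$ after each copy of $u$, so $\mu\leq f(u)/|u|$. On the other hand, a word ending with $\#$ is a product of words $u_i$ in the domain of $f$, and it has a run of weight $\sum_if(u_i)$. Deleting the last letter changes this weight by a bounded amount, so $\mu\geq\inf_uf(u)/|u|$.

\textit{Step~5.} We claim that $f(u)\geq\xi|u|$. As $\xi\leq1$, we can assume that $u$ is a protocol. Put $Q=|u|/B$, and let $k(j)$ be the number of outputs among $\tau_1,\ldots,\tau_j$. Denote by $P_0$ the contribution of~(1) to $P$, and by $P_j$ that of the equations attached to $\tau_j$.

The errors $\eta_j=|a_j-Q4^{-k(j)}|$ satisfy $\eta_0\leq P_0$ and $\eta_j\leq\eta_{j-1}+P_j$. If $\tau_j$ is an output, then even $\eta_j\leq\eta_{j-1}/4+P_j$. Adding these inequalities, we see that $\eta_h\leq P$ and that the sum of $\eta_{j-1}$ over the outputs is at most $4P/3$. So, if $d_0',d_1',\ldots$ are the digits output in $u$, then
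$$\Bigl|V-Q\sum_{i<k(h)}d_i'4^{-i}\Bigr|\leq7P.$$
Let $k$ be the number of outputs before the first illegal step, or $k=k(h)$ if there is no illegal step. We have $d_i'=d_i$ for $i<k$, and hence
\begin{equation}\label{eqpay}
|V-\xi Q|\leq7P+14\,Q4^{-k}.
\end{equation}

If there is no illegal step, then $Q4^{-k}\leq a_h+\eta_h\leq2P$. Otherwise, let $\tau_s$ be the first illegal step, so that $s\leq T_k$. Suppose that it concerns the $i$th counter, and put $\nu_j=e_{1i}+\ldots+e_{ji}$. Equations (1)--(3) give $|b_j-Q2^{-k(j)}|\leq P$ for all $j$, and then, by induction,
$$\bigl|c_{ji}-\nu_jQ2^{-k(j)}\bigr|\leq jP+P_0+\ldots+P_j\leq(j+1)P.$$
If $\tau_s$ is a decrement, then $\nu_s=-1$ and $c_{si}\geq0$. If it is a zero test, then $\nu_{s-1}\geq1$ and $c_{s-1,i}\leq P$. In both cases $Q2^{-k}\leq(s+1)P$.

Thus $Q4^{-k}\leq GP$ in all cases. Now~\eqref{eqpay} gives $BV+CP\geq\xi BQ=\xi|u|$.

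\textit{Step~6.} Finally, let $Q=4^k$ and take the legal computation up to its $k$th output. Put $a_j=Q4^{-k(j)}$ and $b_j=Q2^{-k(j)}$, and let $c_{ji}$ be $b_j$ times the value of the $i$th counter after $j$ steps. There are at most $T_l$ words $R_j$ with $k(j)=l$. Each of them, together with one more letter, has length at most $(3+mT_l)Q2^{-l}$. By the choice of $B$, we can add padding to get a protocol $u$ of length exactly $BQ$. It violates only equation~(5), and $P=a_h=1$. Therefore
$$\frac{f(u)}{|u|}=\sum_{i<k}d_i4^{-i}+\frac{C}{B4^k},$$
which tends to $\xi$ as $k\to\infty$. Together with Steps~4 and~5, this gives $\mu=\xi$.
\end{proof}

\section{A comment on the work of Colcombet and Daviaud}

The closest predecessor of Sections~4 and~5 is the approximate comparison of distance automata in~\cite{CD}. Several ideas that we use appear there in the tropical setting: a product is normalised by its length, its pattern is preserved exactly, and a long product is approximated by averaging the diagonal entries of its factors. Their induction follows Simon's factorisation forests~\cite{Sim2} for the semigroup of patterns, which has exponential size. The resulting approximation algorithm for $\mu$ was not known to run in polynomial space~\cite{DGM}.

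We replace the forest by the dichotomy of~\cite{Shi}. The induction then has only $n$ levels, and each level multiplies the additive error by $2^{O(n^2)}K^2$. This is why products of singly exponential length suffice. Moreover, Lemmas~\ref{lempos} and~\ref{lemexc} describe all paths and not just the optimal ones. This allows us to treat ordinary matrix products, whose entries are sums over exponentially many paths.

\section{Further work}

The best exponent in Theorem~\ref{thmmain} lies between $1/(2n+1)$ and $3/n$ when $3$ divides $n$, and we do not know its value. Theorem~\ref{thmvalues} stops short of an exact description of the possible values of $\mu$, because there is a gap between its two space bounds. It would also be interesting to remove the positivity assumption from the two-player version of the problem~\cite{AGMM}, in which one player tries to minimise the growth of the product and the other tries to maximise it. Our compression needs the whole word in advance, so it does not apply to strategies.

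\end{document}
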